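# Smoothed moments for quantile models with interactive effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper provides inference for panel quantile regression with interactive fixed effects, which includes the quantile factor model. For $N$ units and $T$ periods of the same order, we construct a slope estimator that is $\sqrt{NT}$-consistent and asymptotically normal, with a feasible bias correction and standard errors. No factor structure is imposed on the regressors. The estimator takes one step from the usual check-loss estimator, using a moment condition whose indicator is smoothed with a higher-order kernel. The analysis also settles an open question about the unsmoothed estimator: its factors, loadings, and common components are asymptotically normal, with a uniform Bahadur remainder of order $\min(N,T)^{-3/4}$ up to logarithms. Errors may be serially dependent and heterogeneously distributed, and need no moments. All results hold for an estimator computable in polynomial time.

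## 1 Introduction

Quantile regression (QR), introduced by Koenker and Bassett (1978), has been widely applied to panel data following Koenker (2004). In such data, units often respond differently to common unobserved shocks, and regressors may be correlated with both the shocks and the responses. Interactive fixed effects capture this. For conditional means, Bai (2003) gives the limit distribution of the estimated factors and loadings, and Bai (2009) gives that of the slope. Quantile versions of these models were developed by Ando and Bai (2020) and Chen, Dolado, and Gonzalo (2021). Their objective is neither smooth nor convex, and the number of parameters grows with the sample. To our knowledge, two basic questions have remained open. Is $\sqrt{NT}$ inference on a common slope possible without modeling the regressors? Are the unsmoothed factor and loading estimators asymptotically normal?

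We answer both questions affirmatively. For the slope, we use the device of de Castro, Galvao, Kaplan, and Liu (2019), who replace the indicator in a quantile moment condition by an integrated fourth-order kernel. They have finitely many parameters and smooth mainly for computation. Here, smoothing makes the moment insensitive to the nonlinear part of the error in $r(N+T)$ estimated effects, where $r$ is the number of factors. This calls for a bandwidth so large that a second-order kernel would leave too much bias, whereas their kernel does not.

The closest results on the slope are as follows. The nuclear norm estimators of Feng (2024) and Belloni, Chen, Madrid Padilla, and Wang (2023) have error bounds of order $\min(N,T)^{-1/2}$, up to logarithms. Harding, Lamarche, and Pesaran (2020) and Chen (2024) obtain normal limits by assuming that the regressors themselves follow a factor model. Chen, Fernández-Val, and Weidner (2021) avoid that assumption but require a smooth likelihood. Individual effects alone are treated by Kato, Galvao, and Montes-Rojas (2012), Galvao, Gu, and Volgushev (2020), Arellano, Higgins, and Weidner (2026), and Chiang and Wu (2026). Most recently, Chiang, Galvao, Wei, and Wu (2026) treat additive individual and time effects. They use convexity and linear programming duality, which the joint problem loses when the effects interact.

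For factors and loadings, Ando and Bai (2020) state normal limits in a model with unit-specific slopes. Chen, Dolado, and Gonzalo (2021) point out that the unsmoothed expansion contains a term that convergence rates alone do not control. They prove normality for a different, smoothed estimator, assuming a kernel of order at least eight, $N$ proportional to $T$, and errors independent across units and periods. Our result covers the unsmoothed estimator, needs only Lipschitz densities, and allows serial dependence and unequal growth of $N$ and $T$.

Several of our tools have a history. Smoothing for QR goes back at least to Horowitz (1998), and was developed for moment conditions by Kaplan and Sun (2017) and for individual effects by Galvao and Kato (2016). Our instruments are the quantile analog of the weighted projection in Chen, Fernández-Val, and Weidner (2021). Following a convex relaxation by local iterations is as in Moon and Weidner (2018). The counting bound in Lemma A.2(a) is a version of the discrepancy property of random graphs (Feige and Ofek, 2005). Using such a bound to eliminate a small exceptional set is familiar from Alon and Kahale (1997).

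Section 2 gives the model, Section 3 the estimators, and Section 4 their large sample properties. Section 5 states what remains open. Proofs are in the appendices.

We use the following notation. Let $n=NT$, $m=\min(N,T)$, and $q=\lceil\log^2n\rceil$. Positive constants $c,C$ may change between lines but do not depend on $N,T,i,t$. The Euclidean norm is $|\cdot|$. For $N\times T$ arrays, $\langle D,D'\rangle=n^{-1}\sum_{i,t}D_{it}D'_{it}$ and $\|D\|^2=\langle D,D\rangle$. The maximum, operator, and nuclear norms are $\|D\|_\infty$, $\|D\|_{op}$, and $\|D\|_*$. Both $x\lesssim y$ and $x=\tilde O(y)$ mean that $|x|\le C(\log n)^Cy$ with probability tending to one, uniformly over all indices and arguments.

## 2 Model and identification

For a fixed $\tau\in(0,1)$, the model is
$$
Y_{it}=X_{it}^\top\beta_0+\lambda_i^\top f_t+u_{it},\qquad \mathrm P(u_{it}\le0)=\tau . \tag{2.1}
$$
The regressors $X_{it}\in\mathbb R^d$ are observed. The loadings $\lambda_i\in\mathbb R^r$ and factors $f_t\in\mathbb R^r$ are not, and $r$ is known. We condition on regressors, loadings, and factors, and treat them as non-random. Let $\Lambda_0$ and $F_0$ have rows $\lambda_i^\top$ and $f_t^\top$, and let $\Theta_0=\Lambda_0F_0^\top$.

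Write $\psi(u)=\tau-1\{u\le0\}$, $\psi_{it}=\psi(u_{it})$, and $\rho(u)=u\psi(u)$. The check loss is
$$
L(\beta,\Theta)=\sum_{i,t}\rho(Y_{it}-X_{it}^\top\beta-\Theta_{it}).
$$
It identifies $(\beta_0,\Theta_0)$ under conditions stated in Section 4.1.

**Proposition 2.1.** *Let Assumptions 3–5 hold and fix $K$. If $|\beta|\le K$, $\|\Theta\|_\infty\le K$, and $\operatorname{rank}\Theta\le r$, then*
$$
n^{-1}\mathrm E[L(\beta,\Theta)-L(\beta_0,\Theta_0)]\ge c\,(|\beta-\beta_0|^2+\|\Theta-\Theta_0\|^2).
$$

For inference on $\beta_0$ we use the moment condition
$$
\mathrm E\Big[n^{-1}\sum_{i,t}Z_{it}\,\psi(Y_{it}-X_{it}^\top\beta_0-\lambda_i^\top f_t)\Big]=0, \tag{2.2}
$$
with instruments chosen as follows. Let $p_{it}$ be the density of $u_{it}$ at zero. Let the $d\times r$ matrices $A_i,B_t$ minimize
$$
\sum_{i,t}p_{it}\,|X_{it}-A_if_t-B_t\lambda_i|^2, \tag{2.3}
$$
normalized by $\sum_iA_i\otimes\lambda_i=0$, and set $Z_{it}=X_{it}-A_if_t-B_t\lambda_i$. The normal equations are
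$$
\sum_tp_{it}Z_{it}f_t^\top=0\ \text{ for all }i,\qquad \sum_ip_{it}Z_{it}\lambda_i^\top=0\ \text{ for all }t. \tag{2.4}
$$
Thus (2.2) has derivative zero in every loading and factor. Its derivative in $\beta$ is $-G$, where $G=n^{-1}\sum_{i,t}p_{it}Z_{it}Z_{it}^\top$.

Two examples illustrate (2.1). With $d=0$, it is the quantile factor model. Next, suppose
$$
Y_{it}=X_{it}^\top\theta_1+\lambda_{1i}f_{1t}+(X_{it}^\top\theta_2+\lambda_{2i}f_{2t})\varepsilon_{it},
$$
where the scale is positive and $\varepsilon_{it}$ has $\tau$-quantile $Q\ne0$. Then (2.1) holds with $r=2$ and $\beta_0=\theta_1+Q\theta_2$, and $p_{it}$ varies with both the regressors and the effects.

## 3 The unsmoothed and smoothed estimators

### 3.1 First step (no smoothing)

The first step $(\hat\beta,\hat\Lambda,\hat F)$ approximately minimizes $L(\beta,\Lambda F^\top)$. With two of $\beta,\Lambda,F$ held fixed, minimizing over the third is an ordinary linear QR, which we call an *update*. We require only a bounded point with a reasonably small loss at which no update helps appreciably (Assumption 6). Appendix B verifies this for the constrained global minimizer and for a polynomial-time algorithm. Let $\hat u_{it}$ be the residuals and $\hat\psi_{it}=\psi(\hat u_{it})$.

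### 3.2 One-step smoothed estimator

Let $\tilde I(x)=\int_{-\infty}^x\kappa(s)\,ds$ for a kernel $\kappa$. For a bandwidth $h$, the smoothed score is
$$
\psi_h(u)=\tau-\tilde I(-u/h),
$$
with derivative $\kappa_h(u)=\kappa(u/h)/h$. One may use the kernel in de Castro et al. (2019), $\kappa(s)=\frac{105}{64}(1-s^2)^2(1-3s^2)1\{|s|\le1\}$.

For a second bandwidth $b$, let $\hat p_{it}=1\{|\hat u_{it}|\le b\}/(2b)$. Compute $\hat A_i,\hat B_t,\hat Z_{it},\hat G$ from any minimizer of (2.3) with $(\hat p_{it},\hat\lambda_i,\hat f_t)$ in place of $(p_{it},\lambda_i,f_t)$. The smoothed sample moment and the estimator are
$$
\hat M=\frac1n\sum_{i,t}\hat Z_{it}\,\psi_h(\hat u_{it}),\qquad \hat\beta_{\rm 1s}=\hat\beta+\hat G^{-1}\hat M. \tag{3.1}
$$

### 3.3 Bias-corrected estimator

Define
$$
\begin{aligned}
\Phi_i&=\frac1T\sum_tp_{it}f_tf_t^\top,&\bar a_i&=\Phi_i^{-1}\frac1T\sum_t\psi_{it}f_t,& V_i&=T\operatorname{Var}(\bar a_i),&\alpha_{it}&=\Phi_i^{-1}\!\!\sum_{s:|s-t|\le q}\!\!\psi_{is}f_s,\\
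\Psi_t&=\frac1N\sum_ip_{it}\lambda_i\lambda_i^\top,&\bar g_t&=\Psi_t^{-1}\frac1N\sum_i\psi_{it}\lambda_i,& W_t&=N\operatorname{Var}(\bar g_t),&\gamma_{it}&=\Psi_t^{-1}\psi_{it}\lambda_i .
\end{aligned}
$$
Here $\bar a_i$ would be the leading error in estimating $\lambda_i$ if all other parameters were known, and likewise $\bar g_t$ for $f_t$. Let $p'_{it}$ be the derivative of the density of $u_{it}$ at zero. The incidental parameter bias involves
$$
\begin{aligned}
\mathcal B_1&=\frac1n\sum_{i,t}\Big\{\big(p_{it}B_t-\tfrac12p'_{it}Z_{it}f_t^\top\big)V_if_t-\mathrm E\big[(\kappa_h(u_{it})Z_{it}f_t^\top+\psi_{it}B_t)\alpha_{it}\big]\Big\},\\
\mathcal B_2&=\frac1n\sum_{i,t}\Big\{\big(p_{it}A_i-\tfrac12p'_{it}Z_{it}\lambda_i^\top\big)W_t\lambda_i-\mathrm E\big[(\kappa_h(u_{it})Z_{it}\lambda_i^\top+\psi_{it}A_i)\gamma_{it}\big]\Big\}.
\end{aligned}\tag{3.2}
$$
To obtain $\hat{\mathcal B}_1$ and $\hat{\mathcal B}_2$, drop the expectations and substitute estimates throughout, using
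$$
\hat p'_{it}=\frac{\operatorname{sign}(\hat u_{it})1\{|\hat u_{it}|\le b\}}{b^2},\qquad
\hat V_i=\frac1T\sum_t\hat\alpha_{it}\hat\psi_{it}\hat f_t^\top\hat\Phi_i^{-1},\qquad
\hat W_t=\frac1N\sum_i\hat\gamma_{it}\hat\gamma_{it}^\top .
$$
The corrected estimator is
$$
\hat\beta_{\rm bc}=\hat\beta_{\rm 1s}-\hat G^{-1}\big(\hat{\mathcal B}_1/T+\hat{\mathcal B}_2/N\big). \tag{3.3}
$$
Finally, let $\Sigma=\operatorname{Var}(n^{-1/2}\sum_{i,t}Z_{it}\psi_{it})$ and $\Omega=G^{-1}\Sigma G^{-1}$. Their estimates are
$$
\hat\Sigma=\frac1n\sum_i\sum_{|s-t|\le q}\hat\psi_{it}\hat\psi_{is}\hat Z_{it}\hat Z_{is}^\top,\qquad\hat\Omega=\hat G^{-1}\hat\Sigma\hat G^{-1}.
$$

## 4 Large sample properties

### 4.1 Assumptions

**Assumption 1.** The dimensions $d$ and $r$ are fixed, $m\to\infty$, and $\max(N,T)\le m^C$.

**Assumption 2.** The sequences $(u_{it})_{t\le T}$ are independent across $i$. Each has $\beta$-mixing coefficient at most $Ce^{-cs}$ at lag $s$.

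**Assumption 3.** Each $u_{it}$ has a density that is bounded by $C$ and $C$-Lipschitz, and $p_{it}\ge c$.

**Assumption 4.** We have $|\beta_0|,|\lambda_i|,|f_t|\le C$. The eigenvalues of $\Lambda_0^\top\Lambda_0/N$ and $F_0^\top F_0/T$ are at least $c$.

**Assumption 5.** We have $|X_{it}|\le C$. For every unit vector $\theta$ and every $\Theta$ of rank at most $2r$, $\|(X_{it}^\top\theta-\Theta_{it})\|\ge c$.

**Assumption 6.** (a) With probability tending to one, $|\hat\beta|\le C$ and $\|\hat\Lambda\hat F^\top\|_\infty\le C$. (b) $L(\hat\beta,\hat\Lambda\hat F^\top)\le L(\beta_0,\Theta_0)+o_p(n)$. (c) With probability tending to one, no update of $\hat\beta$, $\hat\Lambda$, or $\hat F$ lowers $L$ by more than $1/m$.

**Assumption 7.** We have $c\le N/T\le C$. The error densities have $C$-Lipschitz derivatives. The eigenvalues of $\Sigma$ are at least $c$.

**Assumption 8.** The kernel $\kappa$ is symmetric, Lipschitz on $\mathbb R$, and supported in $[-1,1]$, with $\int\kappa=1$ and $\int s^2\kappa(s)\,ds=0$. The bandwidths satisfy $b\asymp m^{-1/6}$ and $h\asymp m^{-\nu}$ for some $\nu\in(1/3,1/2)$.

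Assumptions 2 and 3 require neither stationarity nor moments. Assumption 4 says that the factors are strong. Assumption 5 is the usual non-collinearity condition (Moon and Weidner, 2015), and it bounds the eigenvalues of $G$ away from zero. Assumption 6 concerns the estimator rather than the data. Assumptions 7 and 8 are needed only for inference on the slope. The condition on $\Sigma$ is automatic under serial independence.

### 4.2 Consistency

A deviation from the true parameter is a list $v$ of blocks $v_0\in\mathbb R^d$, $a_i\in\mathbb R^r$, and $g_t\in\mathbb R^r$, for the slope, loadings, and factors. Put
$$
\|v\|^2=|v_0|^2+\frac1N\sum_i|a_i|^2+\frac1T\sum_t|g_t|^2,
$$
and let $\|v\|_\infty$ be the largest norm of a block. Let $\hat v$ have blocks $\hat\beta-\beta_0$, $\hat a_i=\hat\lambda_i-\lambda_i$, and $\hat g_t=\hat f_t-f_t$. Let $\bar v$ have blocks $0$, $\bar a_i$, and $\bar g_t$.

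**Theorem 4.1.** *Under Assumptions 1–6, with probability tending to one, $R=(\Lambda_0^\top\hat\Lambda)^{-1}\Lambda_0^\top\Lambda_0$ exists. After replacing $(\hat\Lambda,\hat F)$ by $(\hat\Lambda R,\hat FR^{-\top})$, we have $\|\hat v\|=o_p(1)$, and $\|\hat v\|_\infty\le C$ with probability tending to one.*

Factors are identified only up to such a transformation, and we make this replacement from now on. It changes neither the fitted values nor the slope estimators.

The next lemma shows that no single loading or factor can be much worse than the average.

**Lemma 4.2.** *Under Assumptions 1–6, $\ \|\hat v-\bar v\|_\infty\le C\|\hat v-\bar v\|+\tilde O(m^{-3/4})$.*

The reason is that a badly estimated loading must be linked, through small residuals, to many badly estimated factors, and conversely. Small residuals are spread evenly over the panel. After finitely many such steps, a fixed fraction of the loadings or factors must therefore be badly estimated.

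### 4.3 Asymptotic normality

We begin with the unsmoothed estimator. The exponent $3/4$ below is the one found by Kiefer (1967) for a single sample quantile.

**Theorem 4.3.** *Under Assumptions 1–6,*
$$
|\hat\beta-\beta_0|+\max_i|\hat\lambda_i-\lambda_i-\bar a_i|+\max_t|\hat f_t-f_t-\bar g_t|\lesssim m^{-3/4}. \tag{4.1}
$$
*Fix $i$, $t$, and $\epsilon>0$, and suppose the eigenvalues of $V_i$ are at least $c$. Then:*

1. *If $T\le N^{3/2-\epsilon}$, then $\sqrt T\,V_i^{-1/2}(\hat\lambda_i-\lambda_i)\xrightarrow{d}\mathrm N(0,I_r)$.*
2. *If $N\le T^{3/2-\epsilon}$, then $\sqrt N\,W_t^{-1/2}(\hat f_t-f_t)\xrightarrow{d}\mathrm N(0,I_r)$.*
3. *If $|\lambda_i|,|f_t|\ge c$, then, with no further restriction on $N$ and $T$,*
$$
\frac{\hat\lambda_i^\top\hat f_t-\lambda_i^\top f_t}{(f_t^\top V_if_t/T+\lambda_i^\top W_t\lambda_i/N)^{1/2}}\xrightarrow{d}\mathrm N(0,1).
$$

*With $b\asymp m^{-1/6}$, the estimators $\hat V_i$ and $\hat W_t$ are uniformly consistent.*

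For the slope, the standard error is of order $1/m$, so the remainder in (4.1) still matters. Up to logarithms, a uniform bound on its effect on the centered unsmoothed moment is $m^{-7/8}$, which is too large. Smoothing reduces the bound to $m^{-5/4}h^{-1/2}$, which is small enough when $\nu<1/2$. A second-order kernel would then add a bias of order $h^2\gg1/m$. The higher-order kernel adds only $O(h^3)$, which is small enough when $\nu>1/3$.

**Lemma 4.4.** *Under Assumptions 1–8,*
$$
\hat M=\frac1n\sum_{i,t}Z_{it}\psi_{it}-G(\hat\beta-\beta_0)+\frac{\mathcal B_1}T+\frac{\mathcal B_2}N+o_p(n^{-1/2}).
$$

**Theorem 4.5.** *Under Assumptions 1–8,*
$$
\hat\beta_{\rm 1s}-\beta_0=G^{-1}\Big(\frac1n\sum_{i,t}Z_{it}\psi_{it}+\frac{\mathcal B_1}T+\frac{\mathcal B_2}N\Big)+o_p(n^{-1/2}),
$$
$$
\sqrt{NT}\,\hat\Omega^{-1/2}(\hat\beta_{\rm bc}-\beta_0)\xrightarrow{d}\mathrm N(0,I_d).
$$
*Moreover, $\hat\Omega-\Omega=o_p(1)$, and the eigenvalues of $\Omega$ lie in $[c,C]$.*

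Thus Wald tests and confidence sets based on $\hat\beta_{\rm bc}$ are valid, at the same rate as if the effects were known.

Under serial independence the bias has a closed form. Since $\mathrm E[\kappa_h(u_{it})\psi_{it}]=(\tau-\frac12)p_{it}+O(h)$,
$$
\mathcal B_1=\frac1n\sum_{i,t}\Big\{Z_{it}f_t^\top\big[(\tfrac12-\tau)p_{it}\Phi_i^{-1}-\tfrac12p'_{it}V_i\big]f_t+B_t\big[p_{it}V_i-\tau(1-\tau)\Phi_i^{-1}\big]f_t\Big\}+O(h),
$$
and symmetrically for $\mathcal B_2$. With iid errors the second term vanishes, but the first need not. This differs from least squares, where iid errors produce no bias (Bai, 2009).

## 5 Conclusion

One step on a smoothed moment condition yields $\sqrt{NT}$ inference for QR with interactive effects. The unsmoothed factor and loading estimators have the limit distributions they would have if all other parameters were known.

Some questions remain. We do not obtain a limit distribution for the unsmoothed slope $\hat\beta$. The exponent $3/2$ in Theorem 4.3 falls short of the exponent $2$ available for principal components. Weak factors, an unknown $r$, lagged outcomes as regressors, and errors dependent across units are not covered. Finite-sample performance and bandwidth constants have not been studied here.

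## Appendix A: Proofs

### A.1 Preliminaries

Products and scalar functions of arrays are taken entrywise. A *line* is a row or a column. We write $\psi$ for the array $(\psi_{it})$ and set $\psi_0(\cdot)=\psi(\cdot)$. Define
$$
(Jv)_{it}=X_{it}^\top v_0+a_i^\top f_t+\lambda_i^\top g_t,\qquad\Delta(v)_{it}=(Jv)_{it}+a_i^\top g_t .
$$
Then $\hat u=u-\hat\Delta$, where $\hat\Delta=\Delta(\hat v)$. The adjoint $J^*D$ has blocks $n^{-1}\sum_{i,t}D_{it}X_{it}$, $T^{-1}\sum_tD_{it}f_t$, and $N^{-1}\sum_iD_{it}\lambda_i$. Let $\hat J$ be $J$ with estimated loadings and factors. Put
$$
Hv=J^*(p\,Jv),\qquad\Gamma(v)=N^{-1}\sum_i\lambda_ia_i^\top,\qquad e=\hat v-\bar v .
$$
The blocks of $e$ are written $e_0,e^a_i,e^g_t$.

Assumption 5 gives $|v_0|\le C\|Jv\|$, and hence $\|(a_i^\top f_t+\lambda_i^\top g_t)\|\le C\|Jv\|$. When the left side is squared, the cross term is $2T^{-1}\sum_tg_t^\top\Gamma(v)f_t$. Assumptions 3 and 4 therefore give
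$$
\|v\|^2\le C\langle p\,Jv,Jv\rangle+C|\Gamma(v)|\,\|v\|,\qquad\text{so}\qquad\|v\|\le C\big(\|Hv\|+|\Gamma(v)|\big). \tag{A.1}
$$

A quantity is *negligible* if it is $O(n^{-k})$ for every $k$. The *neighborhood* of $(i,t)$ is $\{(i,s):|s-t|\le q\}$. By Assumption 2, blocks of errors that lie in different rows, or at least $q$ periods apart, have a joint law within negligible total variation distance of the product law.

**Lemma A.1.** *Let $\mathcal F$ be a finite non-random family of arrays $\varphi$, where $\varphi_{it}$ is a function of the errors in the neighborhood of $(i,t)$ and $|\varphi_{it}|\le M_\varphi$. Let $\mathcal H=1+\log|\mathcal F|$. Outside an event of negligible probability, every $\varphi\in\mathcal F$ satisfies*
$$
\Big|\sum_{i,t}(\varphi_{it}-\mathrm E\varphi_{it})\Big|\lesssim\Big(\mathcal H\sum_{i,t}\operatorname{Var}\varphi_{it}\Big)^{1/2}+\mathcal HM_\varphi .
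$$
*For a single such array, $\|\varphi-\mathrm E\varphi\|_{op}\lesssim M_\varphi(n/m)^{1/2}$.*

*Proof.* Split the periods into residue classes modulo $3q$. Within a class, the entries are independent up to negligible total variation. For the first claim, apply Bernstein's inequality with exponent $\log|\mathcal F|+\log^2n$ and take a union bound. For the second, an $N\times T$ matrix of independent centered entries bounded by one has operator norm at most $C(\sqrt N+\sqrt T+x)$ with probability at least $1-2e^{-x^2}$ (Vershynin, 2018, Theorem 4.4.5). Sum over the classes. ∎

We use three consequences repeatedly. First, a sum of indicators is at most twice its mean plus $\tilde O(\mathcal H)$. Second, using a grid of endpoints, for every line and every subinterval $I$ of a fixed bounded interval,
$$
\text{the fraction of the line's errors lying in }I\text{ is at most }C|I|+\tilde O(1/m). \tag{A.2}
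$$
Third,
$$
\|\bar v\|_\infty\lesssim m^{-1/2},\qquad\|H\bar v-J^*\psi\|_\infty+|\Gamma(\bar v)|\lesssim n^{-1/2}. \tag{A.3}
$$
The last bound holds because each quantity in it is a linear form in $\psi$ with coefficients $O(1/n)$. For example, the $i$th loading block of $H\bar v-J^*\psi$ is $T^{-1}\sum_tp_{it}f_t\lambda_i^\top\bar g_t$.

For any fixed $K$, let $\mathcal M$ be the set of arrays $(X_{it}^\top\theta+\Theta_{it})$ with $|\theta|\le K$, $\|\Theta\|_\infty\le K$, and $\operatorname{rank}\Theta\le2r$. For $h=0$ or $h$ as in Assumption 8, define
$$
\zeta^h_{it}(x)=\psi_h(u_{it}-x)-\psi_{it}-\mathrm E\psi_h(u_{it}-x),
$$
where the expectation is taken at fixed $x$. Bounded densities give
$$
\mathrm E\,\zeta^h_{it}(x)^2\le C(h+|x|),\qquad \mathrm E[\zeta^h_{it}(x)-\zeta^h_{it}(x')]^2\le C(x-x')^2/h\quad(h>0). \tag{A.4}
$$

**Lemma A.2.** *The following hold uniformly over $D,\Delta,\Delta'\in\mathcal M$.*

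*(a) For all sets $S$ of rows, sets $S'$ of columns, and $x\ge0$,*
$$
\#\{(i,t)\in S\times S':|u_{it}-\Delta_{it}|\le x\}\le Cx|S||S'|+\tilde O(|S|+|S'|).
$$

*(b) $|\langle D,\zeta^h(\Delta)\rangle|\lesssim\|D\|\{(h+\|\Delta\|_\infty)/m\}^{1/2}+\|D\|_\infty/m+n^{-2}$.*

*(c) For $h>0$ and a non-random bounded array $Z$,*
$$
|\langle Z,\zeta^h(\Delta)-\zeta^h(\Delta')\rangle|\lesssim\|\Delta-\Delta'\|_\infty(mh)^{-1/2}+n^{-2}.
$$

*(d) $n^{-1}\sum_{i,t}[\rho(u_{it}-\Delta_{it})-\rho(u_{it})]$ differs from its mean by $o_p(1)$. This remains true if the rank condition is replaced by $\|\Theta\|_*\le K\sqrt n$.*

*Proof.* Restricted to $S\times S'$, the set $\mathcal M$ has an $n^{-3}$-net in the maximum norm of log-cardinality at most $C(|S|+|S'|)\log n$. To construct it, round $\theta$ and the entries of a singular value decomposition.

For (a), apply Lemma A.1 for each pair of sizes $(|S|,|S'|)$. The family is indexed by the sets of those sizes, the net, and dyadic $x\in[n^{-3},1]$. Rounding $\Delta$ enlarges $x$ by at most $n^{-3}$.

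For (b) and (c), apply Lemma A.1 to pairs of net points for the full panel, so that $\mathcal H\lesssim n/m$. Use (A.4) for the variances. The summands are bounded by $C\|D\|_\infty$ in (b), and by $C\|\Delta-\Delta'\|_\infty/h$ in (c). For $h>0$, rounding costs $O(n^{-3}/h)$. For $h=0$, part (a) shows that rounding changes $\tilde O(n/m)$ indicators, which costs $\tilde O(\|D\|_\infty/m)$.

For (d), it suffices to treat the nuclear norm class, which contains $\mathcal M$ after enlarging $K$. Each $\Theta$ in it is within $\|\cdot\|$-distance $Kk^{-1/2}$ of a matrix of rank $k$. For fixed $\epsilon$, the class therefore has an $\epsilon$-net in $\|\cdot\|$ of log-cardinality $\tilde O(n/m)$. Apply Lemma A.1 on the net and use that $\rho$ is Lipschitz. ∎

### A.2 Proofs of Proposition 2.1 and Theorem 4.1

*Proof of Proposition 2.1.* For bounded $x$, Assumption 3 gives
$$
\mathrm E[\rho(u_{it}-x)-\rho(u_{it})]=\int_0^x[\mathrm P(u_{it}\le s)-\tau]\,ds\ge cx^2. \tag{A.5}
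$$
The normalized expected excess loss is thus at least $c\|\Delta\|^2$, where $\Delta_{it}=X_{it}^\top(\beta-\beta_0)+(\Theta-\Theta_0)_{it}$. Assumption 5 gives $|\beta-\beta_0|\le C\|\Delta\|$, and then $\|\Theta-\Theta_0\|\le C\|\Delta\|$. ∎

*Proof of Theorem 4.1.* Let $\hat\Theta=\hat\Lambda\hat F^\top$. Assumption 6(a,b), Lemma A.2(d), and Proposition 2.1 give $|\hat\beta-\beta_0|+\|\hat\Theta-\Theta_0\|=o_p(1)$.

Put $F_1=\hat\Theta^\top\Lambda_0(\Lambda_0^\top\Lambda_0)^{-1}$. Its rows are bounded and converge to those of $F_0$ in mean square, so the eigenvalues of $F_1^\top F_1/T$ are at least $c$. Its columns therefore span the row space of $\hat\Theta$. Hence $\hat\Theta=\Lambda_1F_1^\top$, where $\Lambda_1=\hat\Theta F_1(F_1^\top F_1)^{-1}$ has bounded rows. These rows converge in mean square because
$$
(\Lambda_1-\Lambda_0)F_1^\top=\hat\Theta-\Theta_0-\Lambda_0(F_1-F_0)^\top .
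$$
Since $\hat\Theta$ has rank $r$, we have $(\Lambda_1,F_1)=(\hat\Lambda R,\hat FR^{-\top})$ for an invertible $R$. The identity $\Lambda_0^\top\Lambda_1=\Lambda_0^\top\Lambda_0$ determines $R$, and it also gives $\Gamma(\hat v)=0$. ∎

### A.3 Proof of Lemma 4.2

Put $\bar\lambda_i=\lambda_i+\bar a_i$, $\bar f_t=f_t+\bar g_t$, and $\bar u=u-\Delta(\bar v)$.

**Lemma A.3.** *Uniformly in $i$, $|z|\le1$, and $y\ge0$,*
$$
T^{-1}\#\{t:|\bar u_{it}-z^\top\bar f_t|\le y\}\le Cy+\tilde O(1/m), \tag{A.6}
$$
$$
T^{-1}\sum_t\psi(\bar u_{it}-z^\top\bar f_t)\bar f_t=-\Phi_iz+O(|z|^2)+\tilde O\big(m^{-3/4}+(|z|/m)^{1/2}\big). \tag{A.7}
$$
*The same holds with rows and columns interchanged.*

*Proof.* Obtain $f^\circ_t$ from $\bar f_t$ by deleting the contribution of row $i$ to $\bar g_t$. Then $|f^\circ_t-\bar f_t|\le C/m$, and $(f_t^\circ)_t$ is independent of row $i$. Let $x_t(\mu)=\mu^\top f_t^\circ-\lambda_i^\top f_t$.

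Condition on the other rows. Apply Lemma A.1 over $n^{-3}$-grids of $\{\mu:|\mu-\lambda_i|\le2\}$ and of $y\in[0,1]$. It bounds the fraction of $t$ with $|u_{it}-x_t(\mu)|\le y$ by $Cy+\tilde O(1/m)$. With $x^*=\max_t|x_t(\mu)|$, it also gives
$$
\frac1T\sum_t\psi(u_{it}-x_t(\mu))f^\circ_t=\frac1T\sum_t\psi_{it}f_t-\frac1T\sum_tp_{it}x_t(\mu)f_t^\circ+O(x^{*2})+\tilde O\big((x^*/m)^{1/2}+1/m\big).
$$
Here we used $T^{-1}\sum_t\psi_{it}(f^\circ_t-f_t)\lesssim1/m$, again by Lemma A.1 conditionally. By the counting bound, perturbing the arguments by $\tilde O(1/m)$ changes a fraction $\tilde O(1/m)$ of the indicators. Both conclusions thus extend off the grid and to $\bar f_t$ in place of $f_t^\circ$.

Now take $\mu=\bar\lambda_i+z$. This proves (A.6). Also $x^*\le C|z|+\tilde O(m^{-1/2})$, and by (A.3),
$$
T^{-1}\sum_tp_{it}x_t(\mu)f_t^\circ=\Phi_i(\bar a_i+z)+\tilde O(|z|m^{-1/2}+1/m).
$$
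Since $T^{-1}\sum_t\psi_{it}f_t=\Phi_i\bar a_i$, (A.7) follows.

For column $t$, delete from each $\bar a_i$ the periods within $q$ of $t$. This changes $\bar\lambda_i$ by $\tilde O(1/m)$. What remains is independent of column $t$ up to negligible total variation, and the same proof applies. ∎

*Proof of Lemma 4.2.* Let $x=\|e\|_\infty$, which is bounded by Theorem 4.1 and (A.3). Fix an integer $k_0$ with $m^{k_0/4}>\max(N,T)$, a small constant $\delta>0$, and a large constant $C_1$. We may assume
$$
\delta^{k_0+1}x>\max\{\|e\|,(\log n)^{C_1}m^{-3/4}\},
$$
since otherwise the claim holds. Then $x>|e_0|$, so $x$ is attained at a loading or a factor.

*Step 1: a bad row has many bad columns.* Let $y=\delta^kx$ with $1\le k\le k_0$, and suppose $|e_i^a|\ge y$. Put $s=e_i^a/|e_i^a|$ and $z=ys/2$. Replacing $\hat\lambda_i$ by $\bar\lambda_i+z$ gives the residuals
$$
u_t^\circ=\bar u_{it}-z^\top\bar f_t-X_{it}^\top e_0-(\bar\lambda_i+z)^\top e_t^g .
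$$
By Assumption 6(c) and convexity of $\rho$,
$$
\frac1m\ge\sum_t[\rho(\hat u_{it})-\rho(u_t^\circ)]\ge-(|e_i^a|-y/2)\sum_t\psi(u_t^\circ)s^\top\hat f_t .
$$
Since $T^{-1}\sum_t|\hat f_t-\bar f_t|\le\|e\|\le\delta y$, this implies
$$
-T^{-1}\sum_t\psi(u^\circ_t)s^\top\bar f_t\le\delta y+2/(mTy)\le2\delta y .
$$
On the other hand, for small $\delta$ and large $C_1$, (A.7) gives
$$
-T^{-1}\sum_t\psi(\bar u_{it}-z^\top\bar f_t)s^\top\bar f_t\ge cy,
$$
with $c$ independent of $\delta$. Hence $\psi(u_t^\circ)\ne\psi(\bar u_{it}-z^\top\bar f_t)$ for at least $cTy$ columns.

Each such column satisfies $|\bar u_{it}-z^\top\bar f_t|\le C(|e_0|+|e_t^g|)$, and $|e_0|\le\delta y$. By (A.6), at most $C\delta Ty$ of them have $|e_t^g|<\delta y$. Taking $\delta$ small, we conclude that at least $cTy$ columns satisfy
$$
|e_t^g|\ge\delta y\quad\text{and}\quad|\bar u_{it}|\le Cx .
$$

*Step 2: the bad set expands.* Let $S=\{i:|e_i^a|\ge y\}$ be nonempty, and let $S'=\{t:|e_t^g|\ge\delta y\}$. Step 1 and Lemma A.2(a), with $\Delta=\Delta(\bar v)$, give
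$$
cTy|S|\le Cx|S||S'|+\tilde O(|S|+|S'|).
$$
Since $Ty\ge(\log n)^{C_1}m^{1/4}$, for large $C_1$ it follows that
$$
|S'|\ge\min\{c\,\delta^kT,\ m^{1/4}|S|\}.
$$
The same holds with rows and columns interchanged.

Start at $k=1$ on the side where $x$ is attained, and alternate sides. The size cannot grow by the factor $m^{1/4}$ at all $k_0$ steps. Hence, for some $k\le k_0$, a fraction at least $c\delta^k$ of the loadings or of the factors have error at least $\delta^{k+1}x$. Thus $\|e\|^2\ge c\,\delta^{3k_0+2}x^2$. ∎

### A.4 Proof of Theorem 4.3

**Lemma A.4.** *Let $h=0$ or let $h$ be as in Assumption 8. Put $\eta=\max\{\|\hat v\|_\infty,m^{-1/2}\}$ and $\omega=\eta+h$. Then*
$$
\|\hat J^*\psi_h(\hat u)+He\|\le C\omega^2+\tilde O\big((\omega/m)^{1/2}\big).
$$

*Proof.* The array $\psi_h(\hat u)-\psi$ is bounded and vanishes unless $|u_{it}|\le C\omega$. By (A.2), its absolute value averages at most $C\omega$ on every line. Together with $\|\psi\|_{op}\lesssim(n/m)^{1/2}$, this gives$$
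\|(\hat J-J)^*\psi_h(\hat u)\|\le C\eta\omega+\tilde O(\eta m^{-1/2}).
$$
Next, $\mathrm E\psi_h(u_{it}-x)=-p_{it}x+O(x^2+h^2)$, so
$$
\psi_h(\hat u)=\psi-p\,J\hat v+\zeta^h(\hat\Delta)+O(\omega^2).
$$
By (A.3), $J^*(\psi-p\,J\hat v)=-He+\tilde O(n^{-1/2})$.

It remains to bound $s=J^*\zeta^h(\hat\Delta)$. The line averages give $\|s\|_\infty\le C\omega$. Lemma A.2(b) with $D=Js$ then yields
$$
\|s\|^2=\langle Js,\zeta^h(\hat\Delta)\rangle\lesssim\|s\|(\omega/m)^{1/2}+\omega/m,
$$
so $\|s\|\lesssim(\omega/m)^{1/2}$. ∎

*Proof of Theorem 4.3.* We first show that the sample score is small. Move $\hat\lambda_i$ by $1/m$ in an arbitrary direction, and use
$$
\rho(u-x)\le\rho(u)-\psi(u)x+|x|1\{|u|\le|x|\}.
$$
Assumption 6(c) then gives
$$
\Big|T^{-1}\sum_t\hat\psi_{it}\hat f_t\Big|\le T^{-1}+C\pi_i,\qquad\pi_i=T^{-1}\#\{t:|\hat u_{it}|\le C/m\}.
$$
By (A.2), $\max_i\pi_i\le C\eta$. By Lemma A.2(a), $N^{-1}\sum_i\pi_i\lesssim1/m$. Thus $N^{-1}\sum_i\pi_i^2\lesssim\eta/m$. The factor and slope blocks are treated in the same way, so $\|\hat J^*\psi(\hat u)\|\lesssim(\eta/m)^{1/2}$.

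Combine this with Lemma A.4 for $h=0$, (A.1), and $|\Gamma(e)|=|\Gamma(\bar v)|\lesssim n^{-1/2}$:
$$
\|e\|\le C\eta^2+\tilde O\big((\eta/m)^{1/2}\big). \tag{A.8}
$$
Lemma 4.2 and (A.3) give $\eta\le C\|e\|+\tilde O(m^{-1/2})$, which is $o_p(1)$ by Theorem 4.1. Substituting (A.8) gives $\eta\le C\eta^2+\tilde O(m^{-1/2})$, and hence $\eta\lesssim m^{-1/2}$. Then (A.8) gives $\|e\|\lesssim m^{-3/4}$, and Lemma 4.2 gives (4.1).

The vector $\sqrt N\bar g_t$ is a normalized sum of independent bounded terms with nonsingular variance, so it is asymptotically normal. For $\sqrt T\bar a_i$, use blocks of length $\lceil T^{1/2}\rceil$ separated by gaps of length $q$. The gaps contribute $o_p(1)$, and the blocks are independent up to negligible total variation. By Lemma A.1, each block sum has fourth moment $\tilde O(T)$, so Lyapunov's condition holds.

The growth conditions in parts 1 and 2 make the remainder in (4.1) of smaller order than the standard error. For part 3, the estimation error is $\bar a_i^\top f_t+\lambda_i^\top\bar g_t+\tilde O(m^{-3/4})$, and the denominator is at least $cm^{-1/2}$. The two leading terms are independent once one summand of size $O(1/N)$ is removed from $\bar g_t$. Consistency of $\hat V_i$ and $\hat W_t$ is part of the next lemma, whose proof uses only (4.1) from this theorem. ∎

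### A.5 Proofs of Lemma 4.4 and Theorem 4.5

We treat one regressor at a time, so $A_i$ and $B_t$ are row vectors. Let $w$ have blocks $0,A_i^\top,B_t^\top$. Then $Z=X-Jw$ and $\Gamma(w)=0$. Since $Jw$ is a weighted projection of a bounded array, (A.1) gives $\|w\|\le C$. The normal equations (2.4) then give $\|w\|_\infty\le C$, so $Z$ is bounded. Define $\hat w$ in the same way, so that $\hat Z=X-\hat J\hat w$.

Adding the blocks $M\hat\lambda_i$ and $-M^\top\hat f_t$ to $\hat w$, for an $r\times r$ matrix $M$, does not change $\hat Z$. Nor does it change $\hat{\mathcal B}_1$ or $\hat{\mathcal B}_2$, because
$$
\hat V_i\hat\Phi_i=T^{-1}\sum_t\hat\alpha_{it}\hat\psi_{it}\hat f_t^\top,\qquad\hat W_t\hat\Psi_t=N^{-1}\sum_i\hat\gamma_{it}\hat\psi_{it}\hat\lambda_i^\top .
$$
We may therefore assume $\Gamma(\hat w)=0$. With $\hat D_{it}=A_i\hat g_t+B_t\hat a_i$,
$$
\hat Z=Z-\hat D-\hat J(\hat w-w),\qquad\|\hat D\|_\infty+\|\hat\Delta\|_\infty\lesssim m^{-1/2}. \tag{A.9}
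$$

**Lemma A.5.** *Under Assumptions 1–8:*

*(a) The errors of $\hat\Phi_i,\hat\Psi_t,\hat V_i,\hat W_t$ are uniformly $\tilde O(m^{-1/3})$. Without Assumption 7, they are $\tilde O(m^{-1/6})$.*

*(b) $\|\hat w-w\|+|\hat G-G|\lesssim m^{-1/3}$.*

*(c) The errors of $\hat\Sigma,\hat{\mathcal B}_1,\hat{\mathcal B}_2$ are $o_p(1)$.*

*Proof.* Let $p^\circ_{it}=1\{|u_{it}|\le b\}/(2b)$. By (A.2) and (A.9), the line averages of $\hat p$ are bounded, and those of $|\hat p-p^\circ|$ are $\tilde O(m^{-1/2}/b)=\tilde O(m^{-1/3})$. Also $\mathrm Ep^\circ_{it}=p_{it}+O(b^2)$, with $O(b)$ in place of $O(b^2)$ without Assumption 7. By Lemma A.1, for any non-random bounded array $D$,
$$
\text{every line average of }D(\hat p-p)\text{ is }\tilde O(m^{-1/3}),\qquad\|\hat p-p\|_{op}\lesssim n^{1/2}m^{-1/3}. \tag{A.10}
$$
For the operator norms of $\hat p-p^\circ$ and $\mathrm Ep^\circ-p$, we used that the squared norm is at most the product of the largest absolute row sum and column sum.

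(a) For $\hat\Phi_i$ and $\hat\Psi_t$, use (A.10) and (4.1). On each line, $\hat\psi_{it}\ne\psi_{it}$ for a fraction $\tilde O(m^{-1/2})$ of the entries. We may thus replace all estimates in $\hat V_i$ and $\hat W_t$ by true values. The resulting averages are within $\tilde O(m^{-1/2})$ of their means by Lemma A.1, and the omitted autocovariances are negligible.

(b) For $v$ with $v_0=0$, part (a) handles the squared terms and (A.10) the cross terms in
$$
|\langle\hat p\,\hat Jv,\hat Jv\rangle-\langle p\,Jv,Jv\rangle|\lesssim m^{-1/3}\|v\|^2 .
$$
Take $v=\hat w-w$. By (A.1) and the normal equations for $\hat w$,
$$
c\|v\|^2\le\langle\hat p\,\hat Jv,\hat Jv\rangle=\langle\hat p\,(Z-\hat D),\hat Jv\rangle\lesssim m^{-1/3}\|v\|,
$$
where the last step uses (2.4), (A.9), and (A.10). Finally, $\hat G=n^{-1}\sum\hat p_{it}\hat Z_{it}X_{it}^\top$ and $G=n^{-1}\sum p_{it}Z_{it}X_{it}^\top$. Substitute (A.9), and use (A.10) and the bounded line averages of $\hat p$.

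(c) By (A.2), the line averages of $|\kappa_h(\hat u)|$ are bounded, and those of $|\hat p'|$ are $O(1/b)$. In $\hat{\mathcal B}_1$ and $\hat{\mathcal B}_2$, first replace $\hat Z,\hat A,\hat B$ by their true values. Then do the same for the factors, the loadings, and the matrices in (a). The total cost is $\tilde O(m^{-1/3}/b)=o_p(1)$.

Next replace $\hat u$ by $u$. By (A.2) and the Lipschitz property of $\kappa$, this costs $\tilde O(m^{-1/2}(h^{-1}+b^{-2}))=o_p(1)$. What remains is an average of $N$ independent row terms, each bounded by $\tilde O(h^{-1}+b^{-2})=o(N^{1/2})$. Its mean is the corresponding quantity in (3.2) up to $O(b)$.

The same replacements reduce $\hat\Sigma$ to an average of $N$ independent terms bounded by $Cq$, whose mean is $\Sigma$ up to a negligible error. ∎

*Proof of Lemma 4.4.* Here $n\asymp m^2$, so terms of order $o_p(1/m)$ may be dropped.

*Step 1: the estimated instruments.* Lemma A.4, (4.1), and Assumption 8 give
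$$
\|\hat J^*\psi_h(\hat u)\|\lesssim m^{-3/4}+h^2+(h/m)^{1/2}\lesssim(h/m)^{1/2}.
$$
By Lemma A.5(b), the term $\hat J(\hat w-w)$ in (A.9) therefore contributes $\tilde O(m^{-5/6}h^{1/2})$ to $\hat M$. This is $o_p(1/m)$ because $\nu>1/3$. Hence $\hat M=\langle Z-\hat D,\psi_h(\hat u)\rangle+o_p(1/m)$.

*Step 2: linearizing the fit.* We have $\mathrm E\psi_h(u_{it}-x)=\tau-\int\mathrm P(u_{it}\le x-hs)\kappa(s)\,ds$. The first two moments of $\kappa$ vanish, and $\|\hat\Delta\|_\infty\le h$ with probability tending to one. Taylor's theorem gives
$$
\psi_h(\hat u)=\psi-p\hat\Delta-\tfrac12p'\hat\Delta^2+\zeta^h(\hat\Delta)+O(h^3),\qquad h^3=o(1/m).
$$
Put $\bar\Delta=J\bar v$ and $\bar D_{it}=A_i\bar g_t+B_t\bar a_i$. By (4.1), $\hat\Delta-\bar\Delta$ and $\hat D-\bar D$ are $\tilde O(m^{-3/4})$ in the maximum norm. We use four facts.

- By (2.4), $\langle Z,p\hat\Delta\rangle=G(\hat\beta-\beta_0)+\langle pZ,(\hat a_i^\top\hat g_t)\rangle$.
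- By Lemma A.2(c), $\langle Z,\zeta^h(\hat\Delta)-\zeta^h(\bar\Delta)\rangle\lesssim m^{-5/4}h^{-1/2}$. This is $o_p(1/m)$ because $\nu<1/2$.
- By Lemma A.2(b), $\langle\hat D,\zeta^h(\hat\Delta)\rangle\lesssim h^{1/2}/m$.
- Since $\hat D-\bar D$ has rank at most $2r$, the operator norm bound gives $\langle\hat D-\bar D,\psi\rangle\lesssim m^{-5/4}$.

In the other quadratic terms, replacing hats by bars costs $\tilde O(m^{-5/4})$. Cubic terms are $\tilde O(m^{-3/2})$. Therefore
$$
\hat M=\langle Z,\psi\rangle-G(\hat\beta-\beta_0)-Q+\langle Z,\zeta^h(\bar\Delta)\rangle+o_p(1/m), \tag{A.11}
$$
where
$$
Q=\langle pZ,(\bar a_i^\top\bar g_t)\rangle+\tfrac12\langle p'Z,\bar\Delta^2\rangle+\langle\bar D,\psi-p\bar\Delta\rangle .
$$

*Step 3: the quadratic form $Q$.* Expanding $Q$ produces mixed terms, row terms, and column terms.

A mixed term is $n^{-1}\sum_{i,t}\bar a_i^\top C_{it}\bar g_t$, with bounded non-random matrices $C_{it}$. It equals $N^{-2}\sum_{i,i'}\bar a_i^\top y_{ii'}$, where $y_{ii'}=T^{-1}\sum_tC_{it}\gamma_{i't}$. The vectors $\bar a_i$ and $y_{ii'}$ are centered functions of rows $i$ and $i'$, with second moments $O(1/T)$. The diagonal thus has mean absolute value $O(1/n)$. Off the diagonal, summands with different sets $\{i,i'\}$ are uncorrelated, which gives second moment $O(n^{-2})$. Mixed terms are therefore $O_p(1/n)$.

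A row term is an average of $N$ independent variables, each of $L^2$ norm $\tilde O(1/m)$ by Lemma A.1. A column term is an average of $T$ bounded variables of the same norm, whose covariances are negligible beyond lag $q$. Both have standard deviation $\tilde O(m^{-3/2})$. Taking their means,
$$
\begin{aligned}
-Q={}&\frac1{nT}\sum_{i,t}\Big\{\big(p_{it}B_t-\tfrac12p'_{it}Z_{it}f_t^\top\big)V_if_t-B_t\mathrm E[\psi_{it}\alpha_{it}]\Big\}\\
&+\frac1{nN}\sum_{i,t}\Big\{\big(p_{it}A_i-\tfrac12p'_{it}Z_{it}\lambda_i^\top\big)W_t\lambda_i-A_i\mathrm E[\psi_{it}\gamma_{it}]\Big\}+o_p(1/m).
\end{aligned}\tag{A.12}
$$

*Step 4: the effect of an error on its own fitted value.* For $j=(i,t)$, let
$$
\delta_j=f_t^\top\alpha_{it}/T+\lambda_i^\top\gamma_{it}/N=\tilde O(1/m),\qquad\xi_j=\zeta^h_j(\bar\Delta_j-\delta_j).
$$
The argument $\bar\Delta_j-\delta_j$ involves no error in the neighborhood of $j$. We claim that $\langle Z,\xi\rangle=o_p(1/m)$.

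By (A.4), $\mathrm E\xi_j^2\le Ch$. Pairs of neighbors therefore contribute $O(nqh)$ to $\sum_{j,j'}|\mathrm E\xi_j\xi_{j'}|$. For any other pair, obtain $\xi_j^*$ by also deleting from the argument of $\xi_j$ the terms in the neighborhood of $j'$. Define $\xi_{j'}^*$ symmetrically. Integrating over $u_{j'}$ or $u_j$ shows that $\mathrm E\xi_j^*\xi_{j'}$, $\mathrm E\xi_j\xi^*_{j'}$, and $\mathrm E\xi_j^*\xi^*_{j'}$ are negligible. Up to a negligible term,
$$
\mathrm E\xi_j\xi_{j'}=\mathrm E(\xi_j-\xi_j^*)(\xi_{j'}-\xi^*_{j'}).
$$
The right side is zero unless $j$ and $j'$ share a row or their periods differ by at most $q$. There are $\tilde O(nm)$ such pairs. For each, the deletions change the arguments by $\tilde O(1/m)$, so (A.4) bounds the right side by $\tilde O(m^{-2}/h)$. Hence
$$
\mathrm E\langle Z,\xi\rangle^2\lesssim n^{-1}\{h+(mh)^{-1}\},
$$
which is $o(1/n)$ and proves the claim.

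Finally, the derivative of $\zeta_j^h$ at $x$ is $-\kappa_h(u_j-x)+\mathrm E\kappa_h(u_j-x)$. Since $\|\bar\Delta\|_\infty\lesssim m^{-1/2}$ and $\nu<1/2$,
$$
\zeta_j^h(\bar\Delta_j)-\xi_j=-[\kappa_h(u_j)-\mathrm E\kappa_h(u_j)]\delta_j+\tilde O(m^{-3/2})\big(1+h^{-2}1\{|u_j|\le2h\}\big).
$$
By (A.2), the last term averages to $\tilde O(m^{-3/2}/h)=o_p(1/m)$. The first term, weighted by $Z_j$, gives an average of $N$ independent row terms bounded by $\tilde O(1/(mh))$. Its standard deviation is therefore also $\tilde O(m^{-3/2}/h)$. As $\mathrm E\delta_j=0$,
$$
\langle Z,\zeta^h(\bar\Delta)\rangle=-\frac1n\sum_jZ_j\,\mathrm E[\kappa_h(u_j)\delta_j]+o_p(1/m). \tag{A.13}
$$
The leading terms of (A.12) and (A.13) add up to $\mathcal B_1/T+\mathcal B_2/N$. Substitution in (A.11) completes the proof. ∎

*Proof of Theorem 4.5.* By (3.1) and Lemma 4.4,
$$
\hat\beta_{\rm 1s}-\beta_0=(I_d-\hat G^{-1}G)(\hat\beta-\beta_0)+\hat G^{-1}\big(\langle Z,\psi\rangle+\mathcal B_1/T+\mathcal B_2/N\big)+o_p(1/m).
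$$
The first term is $\tilde O(m^{-1/3}m^{-3/4})=o_p(1/m)$. Since $|\mathcal B_1|+|\mathcal B_2|\le Cq$, Lemma A.5(b) lets us replace $\hat G$ by $G$ in the second. This proves the expansion. Lemma A.5(c) then gives $\hat\Omega-\Omega=o_p(1)$ and
$$
\sqrt n(\hat\beta_{\rm bc}-\beta_0)=G^{-1}\frac1{\sqrt N}\sum_i\Big(\frac1{\sqrt T}\sum_tZ_{it}\psi_{it}\Big)+o_p(1).
$$
The summands over $i$ are independent and centered, with fourth moments $\tilde O(1)$ by Lemma A.1. Their average variance $\Sigma$ is bounded above by Assumption 2 and below by Assumption 7. Lyapunov's theorem gives the result. ∎

## Appendix B: Computational details

This appendix verifies the high-level Assumption 6. Let $K\ge1+\max\{|\beta_0|,\|\Theta_0\|_\infty\}$ be a constant, and let $K'\ge K$ be a sufficiently large constant. Consider the following algorithm.

1. For each $\beta$ in a grid of mesh $1/m$ in $\{|\beta|\le K\}$, minimize $L(\beta,\Theta)$ to accuracy one over the convex set $\{\|\Theta\|_\infty\le K,\ \|\Theta\|_*\le K\sqrt{rn}\}$. Replace the solution by its best rank-$r$ approximation.
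2. Among the resulting pairs with $\|\Theta\|_\infty\le K'$, choose one with the smallest loss, and factor $\Theta=\Lambda F^\top$.
3. If no update lowers $L$ by more than $1/m$, stop. Otherwise perform one *round*: make such an update, then update $\Lambda$, then update $F$. Repeat this step.

**Proposition B.1.** *Under Assumptions 1–5, Assumption 6 holds for each of the following:*

1. *any minimizer of $L(\beta,\Lambda F^\top)$ subject to $|\beta|\le K$ and $\|\Lambda F^\top\|_\infty\le K$;*
2. *the output of the algorithm, which stops within $nm$ rounds with probability tending to one.*

*Proof.* By Lemma A.1 and (A.5), uniformly in $i$ and $|z|\le1$,
$$
T^{-1}\sum_t[\rho(u_{it}-z^\top f_t)-\rho(u_{it})]\ge c|z|^2-o_p(1).
$$
If the slope and factors deviate from the truth as in $v$, this function of the loading error $z$ changes by at most $C\|v\|$. By convexity, when $\|v\|=o_p(1)$, an update of $\Lambda$ puts every loading within $o_p(1)$ of the truth, uniformly. The same holds for updates of $F$ and $\beta$.

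For a sequence $\epsilon_n\to0$, call a point *good* if $|\beta|\le K'$, $\|\Lambda F^\top\|_\infty\le K'$, and its loss is at most $L(\beta_0,\Theta_0)+\epsilon_nn$. The proof of Theorem 4.1 shows that every good point has a factorization with $\|v\|=o_p(1)$, uniformly over good points. Updates commute with changes of factorization. Hence, uniformly over good starting points, a round ends with
$$
|\beta-\beta_0|+\|\Lambda F^\top-\Theta_0\|_\infty=o_p(1).
$$
On one event of probability tending to one, the end point of every such round is therefore good and obeys the bounds with constant $K$.

The constrained minimizer is good, so it satisfies Assumption 6(a,b). If an update lowered its loss, a round would give a feasible point with smaller loss. This is impossible, which proves part 1.

For part 2, consider the grid point nearest to $\beta_0$. Since $\Theta_0$ is feasible in Step 1, Lemma A.2(d) and (A.5) show that the convex solution satisfies $\|\Theta-\Theta_0\|=o_p(1)$. Its rank-$r$ approximation does too, so that approximation has loss $L(\beta_0,\Theta_0)+o_p(n)$.

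The $r$ largest singular values of the convex solution are at least $c\sqrt n$. Since its entries are bounded by $K$, the entries of the corresponding left and right singular vectors are $O(N^{-1/2})$ and $O(T^{-1/2})$. The approximation thus has bounded entries, and it is retained when $K'$ is large enough.

Step 2 therefore returns a good point for a suitable $\epsilon_n$, and by induction every round ends at a good point. By Lemma A.2(d), all good points have loss at least $L(\beta_0,\Theta_0)-o_p(n)$. Each round lowers the loss by more than $1/m$, so there are at most $nm$ rounds. Assumption 6(c) is the stopping rule. ∎
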